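\documentclass[envcountsame,11pt]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[top=1in,left=1.2in,right=1.2in,bottom=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Np}{\mathbb{N}_{+}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\DFA}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\Foc}{\mathit{Foc}}
\newcommand{\sys}{\mathsf{s}}
\newcommand{\env}{\mathsf{e}}
\newcommand{\both}{\mathsf{se}}
\newcommand{\Tower}{\textup{TOWER}}
\newcommand{\Expspace}{\textup{EXPSPACE}}
\newcommand{\Pspace}{\textup{PSPACE}}
\newcommand{\exend}{\hfill$\lhd$}

\begin{document}

\title{Parameterized Synthesis of Uniform Strategies\\for Coalitions of Unknown Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider the synthesis of one distributed program for an unknown number of processes. The processes act in rounds on a finite arena whose edges are guarded by regular languages. Each process knows its identifier and the vertices visited so far, but not how many processes there are, and the same program must win for every number. This problem was known to be decidable for safety objectives, and for reachability in repeated games. We prove that it is decidable for all arenas and all $\omega$-regular objectives. More generally, it is decidable for every prefix-independent Borel objective for which ordinary finite games can be solved, such as mean payoff. The problem is \Tower-complete for reachability, parity and LTL objectives, and \Expspace-complete for safety. It becomes undecidable when two groups of controllable processes have independent unknown sizes.
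\end{abstract}

\section{Introduction}

In Church's synthesis problem, one has to construct a program that meets a specification whatever its environment does \cite{Church}. B\"uchi and Landweber solved the problem for a single process and $\omega$-regular specifications \cite{BL}. For several processes with different views, it is undecidable in general \cite{PR}. Many distributed algorithms pose a further difficulty. They are \emph{parameterized}: one piece of code must be correct for every number of processes.

B\'erard, Bollig, Lehaut and Sznajder \cite{BBLS} studied parameterized synthesis for first-order logic over data words. They showed that decidability depends on which player may act on which processes, and Grange and Lehaut extended their classification \cite{GL23,GL24}. In this line of work, a strategy is chosen after the number of processes has been fixed, and it sees the whole execution. It is thus not a program that the processes themselves could run. Accordingly, the conclusion of \cite{BBLS} asks for \emph{uniform local} strategies, and for a parameterized \emph{control} problem in which an arena is part of the input. Such questions easily become undecidable, as Jacobs and Bloem showed for token rings \cite{JB}.

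We take up both questions in the model of Bertrand, Bouyer and Majumdar \cite{BBM19,BBM20}. The environment secretly fixes a number $n$. In every round, each of the processes $1,\ldots,n$ selects an action. The resulting word of length $n$ enables some edges of a finite arena, and the environment follows one of them. A process knows its identifier and the sequence of vertices. It sees neither $n$ nor the word. The question is whether one strategy enforces a given objective for all $n$. Unlike in \cite{BBLS}, rounds are synchronous and the specification does not track individual processes from round to round. On the other hand, each round and the sequence of vertices may be constrained in full monadic second-order (MSO) logic. Unlike in population control \cite{Pop}, different processes may be given different actions.

For safety objectives, this problem is \Pspace-hard and in \Expspace\ \cite{BBM20}. Reachability was left open there. It behaves quite differently: the processes may have to learn $n$ by experiment, over an unbounded number of rounds, and no experiment may be fatal for a value of $n$ that is still possible. Bertrand, Bouyer, Lapointe and Mascle \cite{BBLM} proved \Pspace-completeness for reachability in repeated games, where the play stays in one vertex until it is won or lost. As far as we know, decidability for general arenas has remained open, even for reachability.

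Our main result is that uniform synthesis is decidable for all $\omega$-regular objectives, and that a winning program can be computed. This follows from a transfer theorem: for any prefix-independent Borel objective, it suffices to know the winners of finitely many ordinary two-player games on the vertices of the arena. We also determine the complexity. The problem is \Tower-complete for reachability, parity and LTL objectives. For safety, we close the gap of \cite{BBM20} by proving \Expspace-hardness. Finally, we add the three process types of \cite{BBLS} and determine exactly which of their numbers may be unknown at the same time.

The proof follows the set of sizes that are consistent with the history, as in \cite{BBM19} and in the classical subset construction \cite{Reif}. Here this set may shrink forever, so one cannot argue by induction on it, as one can with finitely many hidden environments \cite{RS}. Instead, we show that certain greatest fixed points over such sets are reached after as many steps as the arena has vertices. This extends the observation of \cite{BBM20} that a safe move can be repeated when a vertex is revisited. We deduce that finitely many moves suffice to deal with any one size. These moves can then be folded onto a finite lasso, on which the game is MSO-definable. The outcome is an MSO formula that over-approximates the winning sets of sizes and is exact on ultimately periodic ones. Approximations of this kind are known from constraint LTL \cite{DD}, and the treatment of lassos as finite words goes back to \cite{CNP}.

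Section~\ref{sec:prelim} introduces arenas, and Section~\ref{sec:problem} the synthesis problem. Section~\ref{sec:games} reduces it to games that concentrate on one size at a time. Section~\ref{sec:results} derives the decidability, complexity and undecidability results, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Let $\Np=\{1,2,\ldots\}$ and $[t]=\{1,\ldots,t\}$. For a word $\alpha$, we write $\alpha(i)$ for its $i$-th letter and $\alpha[n]$ for its prefix of length $n$. We identify a set $K\subseteq\Np$ with its characteristic word in $\{0,1\}^\omega$. The set is \emph{ultimately periodic} if this word has the form $xy^\omega$. By MSO, we mean monadic second-order logic over $(\Np,<)$. By B\"uchi's theorem \cite{Buchi}, MSO formulas and nondeterministic B\"uchi automata can be effectively translated into each other, and MSO sentences are decidable.

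\paragraph{\textup{\textbf{Arenas.}}}
An \emph{arena} $\G=(V,A,\Delta)$ consists of a finite set $V$ of vertices, a finite set $A$ of actions, and a regular \emph{guard} $\Delta(v,v')\subseteq A^+$ for all $v,v'\in V$. Guards are given by deterministic automata. We require $\bigcup_{v'}\Delta(v,v')=A^+$ for every $v$. Guards may overlap. A \emph{history} is a word in $V^+$.

\paragraph{\textup{\textbf{Objectives.}}}
An \emph{objective} is a Borel set $\Omega\subseteq V^\omega$ that is \emph{prefix-independent}, i.e., $v\pi\in\Omega$ iff $\pi\in\Omega$. Parity and mean-payoff conditions are examples. So are reachability of a sink $\top$ and avoidance of a sink $\bot$ (safety). An arbitrary $\omega$-regular subset of $V^\omega$ is turned into a parity objective by taking the product of the arena with a deterministic parity automaton. The product reveals nothing new, since the state of the automaton is a function of the history.

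\paragraph{\textup{\textbf{Finite games.}}}
A \emph{menu} $M$ assigns to every $v\in V$ a family $M(v)$ of subsets of $V$. It defines a game between System and Environment. At $v$, System picks $S\in M(v)$, and Environment picks the next vertex from $S$. A player who cannot move loses. System wins an infinite play if its sequence of vertices is in $\Omega$. These games are determined \cite{Martin}.

There are only finitely many menus on $V$. A class of objectives is \emph{solvable} if, given an objective from the class, a menu and a vertex, one can compute the winner. Dead ends can be removed by an attractor computation, so this just means that ordinary games on finite graphs are decidable. Parity, mean-payoff and mean-payoff parity objectives are solvable \cite{BL,ZP,CHJ}.

\section{Uniform Synthesis Problem}\label{sec:problem}

A \emph{uniform strategy} is a mapping $f:V^+\to A^\omega$. After history $h$, process $p$ plays the $p$-th letter of $f(h)$. Its action thus depends on $p$ and $h$ only. For a \emph{size} $n\in\Np$, an \emph{$n$-play} of $f$ is a sequence $v_0v_1\ldots\in V^\omega$ such that
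\[
f(v_0\ldots v_i)[n]\in\Delta(v_i,v_{i+1})\qquad\text{for all }i\ge0 .
\]
We say that $f$ \emph{wins for} $K\subseteq\Np$ \emph{from} $v$ if, for all $n\in K$, all $n$-plays of $f$ that start in $v$ belong to $\Omega$. Let $\Win$ be the set of pairs $(v,K)$ for which such a strategy exists.

\begin{definition}[uniform synthesis problem \cite{BBM20}]
\begin{center}
\fbox{\begin{tabular}{ll}
\textup{\textbf{Input:}} & An arena $\G$, an objective $\Omega$, and a vertex $v_0$\\[0.5ex]
\textup{\textbf{Question:}} & $(v_0,\Np)\in\Win$\,\textup{?}
\end{tabular}}
\end{center}
\end{definition}

\begin{example}\label{ex:last}
Let $V=\{v,\top,\bot\}$, $A=\{a,b\}$ and $\Delta(v,\top)=a^*b$. The objective is to reach $\top$, so the last process, and no other, has to play $b$. We consider two choices for the loop on $v$. All remaining words lead to $\bot$.
\begin{itemize}\itemsep=0.5ex
\item Let $\Delta(v,v)=a^*ba^+$ (cf.\ \cite{BBM20}). Then $(v,\Np)\in\Win$. Process $p$ plays $b$ in round $p$ and $a$ in all other rounds. With $n$ processes, $\top$ is reached in round $n$.
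\item Let $\Delta(v,v)=a^+$. Then $(v,K)\in\Win$ iff $K$ is finite. If $K\subseteq[N]$, process $p$ plays $b$ in round $N-p+1$ only. If $K$ is infinite, consider the first round in which some process $p$ is to play $b$. Every size $n>p$ then leads to $\bot$.
\end{itemize}
The second case shows that the problem cannot be solved by a cutoff, that is, by inspecting the sizes up to some bound.\exend
\end{example}

Table~\ref{tab:results} compares our results with the earlier ones. \Tower\ is the class of problems solvable in time bounded by a tower of exponentials of elementary height. Completeness for this class refers to elementary reductions \cite{Schmitz}.

\begin{table}[t]
\caption{The uniform synthesis problem.\label{tab:results}}
\centering\small
\begin{tabular}{l@{\quad}l@{\quad}l}
\toprule
Objective & Earlier work & This paper\\
\midrule
safety & \Pspace-hard, in \Expspace\ \cite{BBM20} & \Expspace-complete\\
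reachability & \Pspace-c.\ for repeated games \cite{BBLM} & \Tower-complete\\
parity, LTL & -- & \Tower-complete\\
any solvable class & -- & decidable\\
\midrule
reachability, two groups & -- & undecidable\\
\bottomrule
\end{tabular}
\end{table}

\section{Sets of Sizes and Focus Games}\label{sec:games}

We fix $V$ and $\Omega$. Since we will need several domains of sizes, we work in an abstract setting.

\begin{definition}
An \emph{elimination system} is a pair $(D,R)$ where $D$ is a nonempty set and $R$ is a set of mappings $r:V\times V\to2^D$, called \emph{moves}. Its set of \emph{positions} is $\Pos=V\times2^D$. The \emph{successors} of $(v,K)$ under $r$ are the positions $(v',K\cap r(v,v'))$ for $v'\in V$.
\end{definition}

An arena induces the system with $D=\Np$ in which every $\alpha\in A^\omega$ gives the move
\[
r_\alpha(v,v')=\{n\mid\alpha[n]\in\Delta(v,v')\}.
\]
The second component of a position is then the set of sizes that the history has not ruled out.

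\subsection{Local Operators}

A \emph{region} is a set $X\subseteq\Pos$ such that $(v,K)\in X$ and $Y\subseteq K$ imply $(v,Y)\in X$. Clearly, $\Win$ is a region. Let $X|K=\{(v,Y)\in X\mid Y\subseteq K\}$. A mapping $\Theta$ from regions to regions is \emph{local} if $X|K=X'|K$ implies $\Theta(X)|K=\Theta(X')|K$.

\begin{lemma}\label{lem:local}
If $\Theta$ is monotone and local, then $\Theta^{|V|}(\Pos)$ is a fixed point of $\Theta$.
\end{lemma}

For $|V|=1$, this is essentially the fact that the greatest fixed point of a positive intuitionistic formula is reached in one step \cite{GGS}.

\begin{proof}
The regions $X_d=\Theta^d(\Pos)$ decrease with $d$. Call $u$ \emph{exceptional} for $(d,K)$ if $(u,K)\notin X_{d+1}$. We show by induction on $d$, for all $K$:
\begin{center}
if at most $d$ vertices are exceptional for $(d,K)$, then $X_d|K=X_{d+1}|K$.
\end{center}
For $d=|V|$ and $K=D$, this is the lemma.

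If $d=0$, the region $X_1$ contains $(u,K)$ for every $u$, so $X_1|K=\Pos|K$. Let $d\ge1$, and let $(v,Y)\in X_d$ with $Y\subseteq K$. We have to show $(v,Y)\in X_{d+1}$. Every vertex $u$ that is not exceptional for $(d,K)$ satisfies $(u,Y)\in X_{d+1}\subseteq X_d$. We may therefore assume that $v$ is exceptional for $(d,K)$. Then the exceptional vertices for $(d-1,Y)$ are among those for $(d,K)$ and do not include $v$. So there are at most $d-1$ of them, and $X_{d-1}|Y=X_d|Y$ by induction. Locality yields $X_d|Y=X_{d+1}|Y$, whence $(v,Y)\in X_{d+1}$.
\qed
\end{proof}

\subsection{From Synthesis to Focus Games}

In a focus game, System pursues the objective for one size $m$. For the other sizes, she only has to stay in a given region.

\begin{definition}
Let $m\in D$ and let $X$ be a region. In the \emph{focus game} for $(m,X)$, System repeatedly picks a move and Environment picks a successor under it. The play stops as soon as the current position $(v,K)$ satisfies one of the following:
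\begin{itemize}
\item $(v,K)\notin X$, in which case System loses;
\item $(v,K)\in X$ and $m\notin K$, in which case System wins.
\end{itemize}
System wins an infinite play if its sequence of vertices is in $\Omega$. The set of positions from which she has a winning strategy is denoted by $\Foc(m,X)$.
\end{definition}

Once the initial position is fixed, a strategy for System can be seen as a mapping from histories to moves. We have $\Foc(m,X)\subseteq X$. As $\Omega$ is prefix-independent, a winning strategy visits only positions in $\Foc(m,X)$. A strategy that wins from $(v,K)$ also wins from $(v,Y)$ for $Y\subseteq K$, so $\Foc(m,X)$ is a region. Moreover, a play from $(v,K)$ only meets subsets of $K$. Hence the operator
\[
\Phi(X)=\bigcap_{m\in D}\Foc(m,X)
\]
maps regions to regions and is local. It is also monotone.

\begin{lemma}\label{lem:win}
In the system induced by an arena, $\Win=\Phi^{|V|}(\Pos)$ and $\Win=\Phi(\Win)$.
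\end{lemma}

\begin{proof}
Let $X=\Phi^{|V|}(\Pos)$. By Lemma~\ref{lem:local}, $X=\Phi(X)$.

Suppose that $f$ wins for $K$ from $v$, and let System follow $f$ in the focus game for $(m,\Win)$. Every position reached is in $\Win$, as witnessed by the remainder of $f$. An infinite play is an $m$-play of $f$ with $m\in K$, so it is in $\Omega$. Thus $\Win\subseteq\Phi(\Win)$, and $\Win\subseteq X$ follows by monotonicity.

Conversely, we define a uniform strategy from $(v,K)\in X$. System takes $m=\min K$ and follows a winning strategy of the focus game for $(m,X)$. If that game stops, the current position is again in $X=\Phi(X)$, and she starts over with the new minimum. If the current set is empty, she plays arbitrarily. Along an $n$-play with $n\in K$, the current set always contains $n$. The minimum therefore changes only finitely often, and a suffix of the play is an infinite play won in a focus game. Hence the play is in $\Omega$.
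\qed
\end{proof}

\subsection{Focus Games over Finite Domains}

Fix $m$ and $X$. For $Y\subseteq D$ and a region $Z$, we define a menu $M_{Y,Z}$. It describes the focus game as long as the current set equals $Y$, assuming that $Z$ is the winning region for smaller sets. Call a move $r$ \emph{admissible} at $v$ if
\[
(v',Y\cap r(v,v'))\in Z\quad\text{for all $v'$ with }Y\not\subseteq r(v,v'),
\]
and let $S_{v,r}=\{v'\mid Y\subseteq r(v,v')\}$. We set
\[
M_{Y,Z}(v)=
\begin{cases}
\emptyset & \text{if }(v,Y)\notin X,\\
\{\emptyset\} & \text{if }(v,Y)\in X\text{ and }m\notin Y,\\
\{S_{v,r}\mid r\text{ is admissible at }v\} & \text{otherwise,}
\end{cases}
\]
and
\[
\Psi(Z)=\{(v,K)\mid\text{for all }Y\subseteq K\text{, System wins }M_{Y,Z}\text{ from }v\}.
\]

\begin{lemma}\label{lem:finite}
If $D$ is finite, then $\Foc(m,X)=\Psi^{|V|}(\Pos)$.
\end{lemma}

\begin{proof}
Let $F=\Foc(m,X)$. We first observe that
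\begin{equation}\label{eq:menu}
\text{System wins }M_{Y,F}\text{ from }v\quad\Longleftrightarrow\quad(v,Y)\in F .
\end{equation}
Indeed, the first two cases of the menu are the two ways in which the focus game stops. A winning strategy of the focus game stays in $F$, so its moves are admissible while the current set is $Y$. Replacing each move $r$ at a vertex $u$ by $S_{u,r}$ gives a winning strategy for the menu. Conversely, System can realize each choice of a winning menu strategy by an admissible move. Environment then either keeps the set $Y$, which is a step of the menu game, or goes to a position in $F$, from which System wins.

The operator $\Psi$ maps regions to regions, and it is monotone and local. By Lemma~\ref{lem:local}, $Z=\Psi^{|V|}(\Pos)$ satisfies $Z=\Psi(Z)$. We show by induction on $|K|$ that $Z$ and $F$ agree on all positions $(v,K)$. For $Y\subseteq K$, the menu $M_{Y,Z}$ consults $Z$ only on proper subsets of $Y$, so it equals $M_{Y,F}$. By \eqref{eq:menu}, we get $(v,K)\in Z$ iff $(v,Y)\in F$ for all $Y\subseteq K$. Since $F$ is a region, this means $(v,K)\in F$.
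\qed
\end{proof}

The number of iterations in Lemma~\ref{lem:finite} does not depend on $D$. This yields a compactness property for arbitrary domains.

\begin{lemma}\label{lem:compact}
In any elimination system, if $(v_0,K_0)\in\Foc(m,X)$, then System has a winning strategy from $(v_0,K_0)$ that uses only finitely many different moves.
\end{lemma}

\begin{proof}
Let $\sigma$ be a winning strategy, and suppose that no finite set of moves suffices. For every menu $M$ and every vertex $v$ from which Environment wins $M$, fix a winning strategy $\tau_{M,v}$ for him. A \emph{phase} consists of such a menu $M$ and a finite play of $M$ from such a vertex $v$ that follows $\tau_{M,v}$ and ends in a vertex. A \emph{record} is a sequence of at most $|V|$ phases whose vertices, listed in order, form a history from $v_0$ along which the play of $\sigma$ has not stopped. Its length is the number of these vertices.

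We claim that there is a record of every length $\ell\ge1$. Let $R'$ be the finite set of moves that $\sigma$ assigns to histories of length at most $\ell$. The sets $K_0$, $\{m\}$ and $r(v,v')$, for $r\in R'$ and $v,v'\in V$, generate a finite partition $D'$ of $D$. Identifying sets of classes with their unions, we obtain a system $(D',R')$ with a finite domain. Let $Z_j=\Psi^j(\Pos)$ in this system, for the restriction of $X$. By our assumption and Lemma~\ref{lem:finite}, $(v_0,K_0)\notin Z_{|V|}$.

We play against $\sigma$ until $\ell$ vertices have been visited. Since $\sigma$ is winning, every position reached is in $X$. A phase of \emph{level} $j$ starts in a position $(v,K)\notin Z_j$, and the first phase has level $|V|$. As $Z_0=\Pos$, we have $j\ge1$. By determinacy, there is $Y\subseteq K$ such that Environment wins $M=M_{Y,Z_{j-1}}$ from $v$. We have $(v,Y)\in X$, because $X$ is a region. It follows that $m\in Y$, for otherwise $M(v)=\{\emptyset\}$ and System would win. During the phase, the current set will always contain $Y$. So the play does not stop, and $M$ is given by its third case at the current vertex $u$. Let $r$ be the move of $\sigma$. There are two cases.
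\begin{itemize}\itemsep=0.5ex
\item If $r$ is admissible at $u$, then $S_{u,r}\in M(u)$. We extend the phase by $S_{u,r}$ and the answer of $\tau_{M,v}$. The new set still contains $Y$.
\item Otherwise, there is $u'$ with $(u',Y\cap r(u,u'))\notin Z_{j-1}$. We go to $u'$. The new set contains $Y\cap r(u,u')$, so the new position is outside the region $Z_{j-1}$. There we start a phase of level $j-1$.
\end{itemize}
Levels decrease and remain positive, so at most $|V|$ phases occur. This proves the claim.

There are finitely many records of each length, and removing the last step of a record gives a record. By K\H{o}nig's lemma, there is an infinite sequence of records, each extending the previous one. Its limit has at most $|V|$ phases. The last one is an infinite play following some $\tau_{M,v}$, so its sequence of vertices is not in $\Omega$. By prefix independence, we have found an infinite play of $\sigma$ that System loses, a contradiction.
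\qed
\end{proof}

\section{Results for Uniform Synthesis via Focus Games}\label{sec:results}

\subsection{Decidability}

We return to the system induced by an arena $\G$. Let $\DFA$ be the product of the automata for its guards. The state of $\DFA$ after a word determines the guards that contain this word.

\begin{definition}
A family $(\xi_v(K))_{v\in V}$ of MSO formulas \emph{represents} a region $X$ if, for all $v$ and $K$,
\begin{enumerate}
\item[\textup{(a)}] $(v,K)\in X$ implies $\xi_v(K)$, and
\item[\textup{(b)}] if $K$ is ultimately periodic, then $\xi_v(K)$ implies $(v,K)\in X$.
\end{enumerate}
\end{definition}

\paragraph{Lassos.}
Let $1\le s<t$. For $K\subseteq\Np$, let $K^{s,t}$ be the set with characteristic word $xy^\omega$, where $xy$ is the prefix of $K$ of length $t$ and $|x|=s$. The mapping $K\mapsto K^{s,t}$ commutes with intersection.

The \emph{$(s,t)$-lasso system} has domain $[t]$. Its moves are given by the words $\beta\in A^t$ such that $\DFA$ is in the same state after $\beta[s]$ and after $\beta$. As before, we put $r_\beta(v,v')=\{n\le t\mid\beta[n]\in\Delta(v,v')\}$. Let $\beta^\infty\in A^\omega$ be obtained from $\beta$ by repeating its last $t-s$ letters forever. The run of $\DFA$ then repeats as well, so
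\begin{equation}\label{eq:unfold}
r_{\beta^\infty}(v,v')=r_\beta(v,v')^{s,t}.
\end{equation}
A region $X$ over $\Np$ gives the region $X^{s,t}=\{(v,Y)\mid Y\subseteq[t],\ (v,Y^{s,t})\in X\}$ of the lasso system. For fixed $X$, we write $\mathit{Lasso}_v(s,t,m,K)$ for the statement
\[
m\le s<t,\text{ and }(v,K\cap[t])\in\Foc(m,X^{s,t})\text{ in the $(s,t)$-lasso system.}
\]

In the next two lemmas, we assume that the winners of all menu games on $V$ are given.

\begin{lemma}\label{lem:lasso}
From formulas representing $X$, one can compute MSO formulas that define the relations $\mathit{Lasso}_v(s,t,m,K)$.
\end{lemma}

\begin{proof}
Let $(\xi_v)_v$ represent $X$. As $Y^{s,t}$ is ultimately periodic, $(v,Y)\in X^{s,t}$ holds iff a B\"uchi automaton for $\xi_v$ accepts $Y^{s,t}=xy^\omega$. This depends only on which pairs of states are connected by a run on $x$, by a run on $y$, and by a run on $y$ through an accepting state. It is therefore an MSO property of $(s,t,Y)$.

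We now construct, by induction on $j$, formulas in $(s,t,m,Y)$ that define $Z_j=\Psi^j(\Pos)$ in the lasso system for $(m,X^{s,t})$. The case $j=0$ is trivial. A word $\beta\in A^t$ is a tuple of subsets of $[t]$. The run of $\DFA$ on $\beta$, the condition that $\beta$ is a move, and the sets $r_\beta(v,v')$ are MSO-definable. Given the formulas for $Z_j$, we can thus express $S\in M_{Y,Z_j}(u)$ for each $u\in V$ and $S\subseteq V$, by quantifying existentially over $\beta$. A Boolean combination of these formulas says that $M_{Y,Z_j}$ is one of the menus that System wins from $v$. A universal quantifier over subsets then defines $Z_{j+1}$. By Lemma~\ref{lem:finite}, the formulas for $j=|V|$, applied to $K\cap[t]$, are as required.
\qed
\end{proof}

\begin{lemma}\label{lem:step}
From formulas representing $X$, one can compute formulas representing $\Phi(X)$.
\end{lemma}

\begin{proof}
Let $(\xi_v)_v$ represent $X$. We take
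\[
\xi'_v(K)\;=\;\forall m\,\exists C.\ \bigl(C\text{ is infinite}\ \wedge\ \forall s,t\in C.\ (s<t\Longrightarrow\mathit{Lasso}_v(s,t,m,K))\bigr).
\]

\paragraph{Condition \textup{(a)}.}
Let $(v,K)\in\Phi(X)$ and $m\in\Np$. By Lemma~\ref{lem:compact}, System wins the focus game for $(m,X)$ from $(v,K)$ with a strategy $\sigma$ whose moves come from a finite set $B\subseteq A^\omega$. Every set that occurs in a play of $\sigma$ is the intersection of $K$ with some of the finitely many sets $r_\alpha(u,u')$, $\alpha\in B$. So $\sigma$ visits only finitely many positions $(u,Y)$, and all of them are in $X$. For each of them, fix an accepting run on $Y$ of a B\"uchi automaton for $\xi_u$. Consider also the runs of $\DFA$ on the words in $B$.

These are finitely many runs. By the pigeonhole principle, there is an infinite set $C$ with $\min C\ge m$ such that each run is in one and the same state after $s$ letters, for all $s\in C$. By thinning out $C$, we ensure that each B\"uchi run visits an accepting state between any two elements of $C$.

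Let $s<t$ be in $C$. For $\alpha\in B$, the prefix $\alpha[t]$ is a move of the lasso system, and $r_{\alpha[t]}(u,u')=r_\alpha(u,u')\cap[t]$. For a position $(u,Y)$ visited by $\sigma$, repeating the chosen run between $s$ and $t$ shows $\xi_u(Y^{s,t})$. By (b) for $X$, we get $(u,Y\cap[t])\in X^{s,t}$. Now let System follow $\sigma$ in the lasso system, playing $\alpha[t]$ in place of $\alpha$. Where $\sigma$ reaches $(u,Y)$, she reaches $(u,Y\cap[t])$. So she never leaves $X^{s,t}$. Since $m\le t$, both plays stop at the same time, and infinite plays have the same vertices. Hence $\mathit{Lasso}_v(s,t,m,K)$ holds.

\paragraph{Condition \textup{(b)}.}
Let $K$ be ultimately periodic, suppose $\xi'_v(K)$, and let $m\in\Np$. The corresponding set $C$ contains numbers $s<t$ such that $s$ lies in the periodic part of $K$ and $t-s$ is a multiple of the period. Then $K=K^{s,t}$. System takes a winning strategy of the lasso system and plays $\beta^\infty$ in place of $\beta$. By \eqref{eq:unfold}, where the lasso play reaches $(u,Y)\in X^{s,t}$, she reaches $(u,Y^{s,t})\in X$. Moreover, $m\in Y$ iff $m\in Y^{s,t}$. Thus $(v,K)\in\Foc(m,X)$. As $m$ was arbitrary, $(v,K)\in\Phi(X)$.
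\qed
\end{proof}

\begin{theorem}\label{thm:main}
For every solvable class of objectives, one can compute MSO formulas representing $\Win$. Hence it is decidable whether $(v,K)\in\Win$ for a given ultimately periodic set $K$. In particular, uniform synthesis is decidable for $\omega$-regular, mean-payoff and mean-payoff parity objectives.
\end{theorem}

\begin{proof}
Compute the winners of all menu games on $V$. The formulas $\mathit{true}$ represent $\Pos$. Applying Lemma~\ref{lem:step} $|V|$ times gives formulas representing $\Phi^{|V|}(\Pos)$, which is $\Win$ by Lemma~\ref{lem:win}. They are exact on ultimately periodic sets, including $\Np$, and they can be evaluated there by B\"uchi's theorem.
\qed
\end{proof}

Some solvability assumption is necessary, since an arena whose guards inspect only process $1$ is an ordinary finite game.

\begin{corollary}
For $\omega$-regular objectives, if $(v_0,\Np)\in\Win$, one can construct a program that computes the actions of a winning uniform strategy from the identifier and the history.
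\end{corollary}

\begin{proof}
We may assume a parity objective. We implement the strategy from the proof of Lemma~\ref{lem:win}, keeping the current set ultimately periodic. At $(v,K)\in\Win$ with $m=\min K$, the program searches for $s<t$ with $K=K^{s,t}$ and $\mathit{Lasso}_v(s,t,m,K)$, where $X=\Win$. Such numbers exist by $\Win=\Phi(\Win)$ and the proof of Lemma~\ref{lem:step}. The focus game on the lasso is a finite parity game, which can be constructed by Theorem~\ref{thm:main}. The program solves it and plays the words $\beta^\infty$ until $m$ is eliminated. Every process can carry out this computation from the history alone.
\qed
\end{proof}

\subsection{Complexity}

Both lower bounds store words in the current set of sizes. Let $J$ be a finite set of \emph{tracks} and $\Gamma$ a finite alphabet. Cut $\Np$ into consecutive blocks of length $|J|\cdot|\Gamma|$, and name the sizes in the $i$-th block by the triples $(i,j,\gamma)$ with $j\in J$ and $\gamma\in\Gamma$, in a fixed order. A set $K$ \emph{stores} the word $y$ on track $j$ if its elements of the form $(i,j,\gamma)$ are exactly the triples $(i,j,y(i))$.

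The guards will only read the action of the first process of each block. This action is a tuple of letters from $\Gamma$, so a move \emph{spells} a tuple of infinite words. On an input of length $(i,j,\gamma)$, an automaton can determine $j$ and $\gamma$, and it reads the first $i$ letters of the spelled words. We use two gadgets, each consisting of one vertex.
\begin{itemize}\itemsep=0.5ex
\item $\mathit{Write}(j)$. System spells a word $x$. The sizes $(i,j,\gamma)$ with $\gamma\ne x(i)$ lead to $\top$. All other sizes lead to the next gadget.
\item $\mathit{Test}(j_1,\ldots,j_e;L)$, for a regular language $L$ over $\Gamma^e$. System spells $x_1,\ldots,x_e$. A size $(i,j,\gamma)$ leads to $\bot$ if $j=j_d$ and $\gamma\neq x_d(i)$ for some $d$, or if the prefix of length $i$ of $(x_1,\ldots,x_e)$ is not in $L$. All other sizes lead to the next gadget.
\end{itemize}
If track $j$ is untouched and the play continues past $\mathit{Write}(j)$, then this track stores $x$. If the tested tracks store infinite words, then System avoids $\bot$ in $\mathit{Test}$ iff she spells the stored words and all their nonempty prefixes are in $L$. In that case, the current set does not change.

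\begin{theorem}\label{thm:tower}
Uniform synthesis is \Tower-complete for reachability, parity and LTL objectives.
\end{theorem}

\begin{proof}
LTL translates into deterministic parity automata at elementary cost, so it suffices to prove the upper bound for parity objectives. The doubly exponentially many menu games can be solved in elementary time. The algorithm of Theorem~\ref{thm:main} applies Lemma~\ref{lem:step} $|V|$ times, and each application iterates $\Psi$ $|V|$ times. We translate the formulas into automata after every step. A step involves Boolean combinations of elementary size and a constant depth of quantifier blocks, so it costs a constant number of exponentials. The total time is a tower of height $O(|V|^2)$ in the size of the input.

For the lower bound, we use the following problem. Given quantifiers $Q_1,\ldots,Q_k$ and a deterministic automaton $\mathcal{B}$ over $\{0,1\}^k$, is there $N\ge1$ such that
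\begin{equation}\label{eq:qbf}
Q_1y_1\in\{0,1\}^N\ \cdots\ Q_ky_k\in\{0,1\}^N.\quad\mathcal{B}\text{ accepts }(y_1,\ldots,y_k)\;?
\end{equation}
Satisfiability of monadic second-order logic over finite words is \Tower-hard \cite{Stockmeyer,Schmitz}. It reduces to this problem by passing to prenex form with set variables only and building an automaton for the matrix. By adding a dummy variable, we may assume that some $Q_j$ is universal.

Let $\Gamma=\{0,1\}$ and $J=\{0,\ldots,k\}$. The objective is to reach $\top$. The arena is the following sequence of gadgets, followed by $\top$.
\begin{enumerate}\itemsep=0.5ex
\item First comes $\mathit{Write}(0)$, with one modification. Let $N\in\Np\cup\{\infty\}$ be the position of the first $1$ in the spelled word $y_0$. All sizes in blocks $i>N$ lead to $\top$ as well.
\item For $j=1,\ldots,k$, there is $\mathit{Write}(j)$ if $Q_j$ is existential. If $Q_j$ is universal, there is a vertex $u_j$ at which System spells two words. If the first word starts with $1$, all sizes lead to the next gadget. Otherwise, System \emph{queries} the position $i$ of the first $1$ in the second word. For $b\in\{0,1\}$, every size except $(i,j,1-b)$ enables an edge to a vertex $u_{j,b}$, from which the play returns to $u_j$. Taking this edge is the \emph{answer} $b$. If the second word has no $1$, all sizes enable both edges.
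\item Last comes $\mathit{Test}(0,\ldots,k;L)$. Here $L$ contains the words whose track $0$ ends in $0$, and those whose tracks $1,\ldots,k$ are accepted by $\mathcal{B}$.
\end{enumerate}

Suppose that \eqref{eq:qbf} holds for $N$. System selects this $N$ in the first gadget. At an existential quantifier, she writes a witness. At a universal one, she queries $1,\ldots,N$ and moves on, and the answers define $y_j$. These choices depend on the history only. If the play has not already gone to $\top$, it reaches the last gadget with a set that stores $0^{N-1}1,y_1,\ldots,y_k$, and $\mathcal{B}$ accepts $(y_1,\ldots,y_k)$. System spells these words, extended arbitrarily, and reaches $\top$.

Suppose that \eqref{eq:qbf} fails for all $N$, and fix a uniform strategy. We follow a history through the gadgets. If $N<\infty$, we choose at each universal quantifier a word $y_j$ that keeps the rest of \eqref{eq:qbf} false, extend it by zeros, and answer all queries according to it. If $N=\infty$, we always answer $0$. The size $(1,0,y_0(1))$ remains possible until the last gadget. So System loses if she stays at some $u_j$ forever. Assume that the last gadget is reached.

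If $N=\infty$, some position $i$ of a universal track $j$ was never queried. Both $(i,j,0)$ and $(i,j,1)$ are still possible, and one of them leads to $\bot$. If $N<\infty$, all sizes $(i,j,y_j(i))$ with $i\le N$ are still possible. If a spelled word differs from $y_j$ at some $i\le N$, then $(i,j,y_j(i))$ leads to $\bot$. Otherwise $(N,0,1)$ leads to $\bot$, since $\mathcal{B}$ rejects. In all cases, the strategy loses for some size.
\qed
\end{proof}

\begin{theorem}\label{thm:safety}
Uniform synthesis is \Expspace-complete for safety objectives.
\end{theorem}

\begin{proof}
Membership is proved in \cite{BBM20}. For hardness, we use tilings of an infinite corridor of exponential height. An instance consists of a finite set $\Gamma$, relations $H,U\subseteq\Gamma^2$, sets $\Gamma_0,\Gamma_1\subseteq\Gamma$, a tile $\gamma_0$, and a number $k$ in unary. Call $(y,z)\in\Gamma^\omega\times\Gamma^\omega$ \emph{adjacent} if, for all $i$, we have $(y(i),z(i))\in U$ and $(y(i),y(i+1)),(z(i),z(i+1))\in H$. The question is whether there are words $y_0,\ldots,y_{2^k}$ such that $y_0\in\gamma_0\Gamma_0^\omega$, $y_{2^k}\in\Gamma_1^\omega$, and consecutive words are adjacent. This is \Expspace-hard by the usual encoding of configurations of a Turing machine as columns (cf.\ \cite{vEB}).

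We use tracks $\ell_h$, $c_h$ and $r_h$ for $0\le h\le k$. System first writes $\ell_k$ and $r_k$, and a test checks the two boundary conditions. Then, for $h=k,\ldots,1$, she writes $c_h$, and Environment chooses between two edges with guard $A^+$. On both branches, System writes $\ell_{h-1}$ and $r_{h-1}$. A test checks that these tracks equal $(\ell_h,c_h)$ on the first branch, and $(c_h,r_h)$ on the second. The branches then merge. A final test checks that $(\ell_0,r_0)$ is adjacent and leads to $\top$. Every gadget involves at most four tracks, so the arena has polynomial size.

By induction on $h$, System can avoid $\bot$ from level $h$ on iff the words stored on $\ell_h$ and $r_h$ are connected by $2^h$ adjacency steps. For $h=0$, this is the final test. For $h\ge1$, she needs exactly a word for $c_h$ such that both halves are connected by $2^{h-1}$ steps. Hence she wins iff the tiling exists.
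\qed
\end{proof}

\subsection{Several Types of Processes}

As in \cite{BBLS}, we now distinguish processes of System, processes of Environment, and shared processes. Their types are $\sys$, $\env$ and $\both$, and their numbers are $k_\sys$, $k_\env$ and $k_\both$. Let $A_\sys$ and $A_\env$ be disjoint nonempty action alphabets. A round is a word in
\[
A_\sys^{k_\sys}\cdot A_\env^{k_\env}\cdot(A_\env\times A_\sys)^{k_\both},
\]
and guards are regular languages of such words. Environment selects all letters from $A_\env$. A process of type $\sys$ or $\both$ selects its letter from $A_\sys$ as a function of its type, its index within that type, and the history. A shared process may also use the letter it receives from Environment in the current round, but not its letters from earlier rounds. For sets $\NN_\sys,\NN_\env,\NN_\both\subseteq\N$, the problem $\textsc{Unif}(\NN_\sys,\NN_\env,\NN_\both)$ asks for one strategy that wins for all triples in $\NN_\sys\times\NN_\env\times\NN_\both$.

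\begin{theorem}\label{thm:types}
Let each of $\NN_\sys,\NN_\env,\NN_\both$ be either $\N$ or a singleton. If $\NN_\sys$ or $\NN_\both$ is a singleton, then $\textup{\textsc{Unif}}(\NN_\sys,\NN_\env,\NN_\both)$ is decidable for every solvable class of objectives. Otherwise, it is undecidable, even for reachability in arenas with three vertices.
\end{theorem}

\begin{proof}
\emph{Decidability.} Suppose that one of the types $\sys$ and $\both$ has a fixed number of processes, and let $\theta$ be the other one. We regard the decision of a shared process as a function $A_\env\to A_\sys$. Call two values of $k_\env$ equivalent if the words over $A_\env$ of these two lengths induce the same set of state transformations in $\DFA$. The set for length $k+1$ is determined by the set for length $k$. So we can compute the finitely many classes that meet $\NN_\env$. We number them $1,\ldots,c$.

We encode $k_\theta$ and a class $j$ by the size $n=c\cdot k_\theta+j$ of an untyped arena on the same vertices. Process $1$ takes the decisions of the fixed group. Process $ci+1$, which exists iff $i\le k_\theta$, takes the decision of the $i$-th process of type $\theta$. All other actions are ignored. A word satisfies the new guard of an edge if Environment can complete these decisions, for $k_\env$ in class $j$, to a round that satisfies the old guard. This is a regular condition, and it does not depend on the choice of $k_\env$ within the class. Strategies and plays of the two arenas correspond to each other. The codes of the admissible triples form an ultimately periodic set, so Theorem~\ref{thm:main} applies.

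\smallskip
\emph{Undecidability.} Let $\NN_\sys=\NN_\both=\N$. It is undecidable whether a two-counter machine halts from zero counters \cite{Minsky}. Add transitions that, in the halting state, increment or decrement either counter, or jump to any other state. The original machine halts iff the new machine can reach \emph{every} configuration.

Let $0,\ldots,c-1$ be the states. We encode the configuration $(q,x,y)$ by $k_\sys=cx+q+1$ and $k_\both=y+1$. A transition describes steps
\[
(q,x+d_1,y+d_2)\longrightarrow(q',x+d_1',y+d_2')
\]
with fixed states and fixed $d_1,d_2,d'_1,d'_2\in\{0,1\}$. The \emph{base} $(x,y)$ ranges over $\N^2$, or, for a zero test, over the pairs with $x=0$ or over those with $y=0$.

The vertices are $v$, $\top$ and $\bot$, and $A_\sys$ consists of the transitions and a blank symbol. Environment's letters are ignored. Let $x$ be least such that process $cx+1$ of type $\sys$ plays a transition. Let $y$ be least such that process $y+1$ of type $\both$ plays a non-blank action. If both exist and $(x,y)$ is a base of that transition, the round \emph{selects} the corresponding step. From $v$, the first applicable rule below determines the next vertex:
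\begin{enumerate}
\item If $k_\sys=0$ or $k_\both=0$, or if the sizes encode the initial configuration, go to $\top$.
\item If the sizes encode the source of the selected step, go to $\bot$.
\item If the sizes encode the target of the selected step, go to $\top$.
\item Stay in $v$.
\end{enumerate}
For the source and for the target of a step, both selecting processes exist and lie within bounded distance of the ends of their groups. In particular, the guards are regular.

If all configurations are reachable, enumerate them so that each non-initial one is the target of a step from an earlier one, and select these steps in order. When a step is selected, the play for its source has already left $v$ or falls under the first rule. So every play reaches $\top$.

Conversely, take a winning strategy. We show that every configuration is reachable, by induction on the round in which its play enters $\top$. A non-initial configuration enters $\top$ as the target of a selected step. The source of that step does not go to $\bot$. So it is initial or has entered $\top$ earlier, and in both cases it is reachable. Hence so is the target.
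\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Uniform strategies for a coalition of unknown size can be synthesized for all $\omega$-regular objectives, although there is no cutoff. Several questions remain. Our lower bounds use overlapping guards, and we do not know the complexity for arenas in which each word enables exactly one edge. Lemmas~\ref{lem:local}, \ref{lem:finite} and~\ref{lem:compact} do not depend on the nature of the hidden parameter, whereas the lasso argument uses that it is a single number. It would be interesting to treat other parameters, such as an unknown network topology. Finally, our shared processes forget their earlier private inputs, and our objectives refer to the public history only. How far these two restrictions can be relaxed, towards the data-word logics of \cite{BBLS}, is open.

\end{document}
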